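\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\spin}{\mathrm{Spin}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}
\title{A short construction of Chi's $\spin(7)$ metrics\\ with Aloff--Wallach principal orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chi's existence theorems for complete cohomogeneity one $\spin(7)$ metrics with principal orbit $N_{k,l}$ and singular orbit $\CP^2$. One ratio of metric coefficients is shown to decrease, and the proof of this reduces to the inequality $x^2-xy+y^2>0$. The same computation covers both chiralities and all $(k,l)$, and it locates the two asymptotically conical metrics for $N_{1,1}$. For generic $N_{k,l}$ it gives an explicit parameter range larger than the original one.
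\end{abstract}

\tableofcontents

\section{Introduction}

Local, complete and compact metrics with holonomy $\spin(7)$ go back to \cite{Bry87}, \cite{BS89} and \cite{Joy96}, respectively. Many of the known non-compact examples have cohomogeneity one, with an Aloff--Wallach space as principal orbit. Explicit solutions of this kind appear in \cite{CGLP02,KY02}, and the local theory near the singular orbit is due to Reidegeld \cite{Rei11}. Complete families were obtained by Bazaikin \cite{Baz08} for $N_{1,1}$, by Lehmann \cite{Leh22} for $N_{1,0}$, and by Chi \cite{Chi22} for every $N_{k,l}$. Their typical members are asymptotically locally conical (ALC): the end approaches a circle bundle, with fibers of constant length, over a 7-dimensional cone. Asymptotically conical (AC) metrics occur at endpoints of such families.

Fix coprime integers $k\geq l\geq0$. The \emph{Aloff--Wallach space} $N_{k,l}$ is the quotient of $SU(3)$ by the circle $U(1)_{k,l}=\{\diag(z^k,z^l,z^{-k-l}):|z|=1\}$. It is \emph{generic} if $k>l>0$. For $i\in\{k+l,k\}$ it fibers over $\CP^2$ with fiber $\mathbb{S}^3/\mathbb{Z}_i$. Coning off the fibers gives an $\mathbb{R}^4/\mathbb{Z}_i$ bundle $M^{(i)}_{k,l}$. (We keep the two choices of $i$ apart even when $l=0$.) Near $\CP^2$ this orbifold carries $\spin(7)$ metrics $\gamma^{(i)}_{(s_1,s_2)}$, indexed by the points of $\mathbb{S}^1$ with $s_2>0$. We construct them in Section~\ref{sec:local}, with the parametrization of \cite{Chi22}. Put
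\[
m_{k+l}=4k+5l,\qquad m_k=4k-l,\qquad s_*^{(i)}=-\frac{m_i}{\sqrt{9+m_i^2}}.
\]

\begin{theorem}\label{thm:1}
Let $i\in\{k+l,k\}$. The metrics $\gamma^{(i)}_{(s_1,s_2)}$ with $s_1>s_*^{(i)}$ and $s_2>0$ form a continuous 1-parameter family of complete $\spin(7)$ metrics on $M^{(i)}_{k,l}$. Each is ALC, and is asymptotic to a circle bundle over the $G_2$ cone on the nearly K\"ahler $SU(3)/T^2$. The two families have opposite chiralities.
\end{theorem}

Since $s_*^{(i)}<0$, this contains \cite[Theorem 1.1]{Chi22}, which is the case of generic $N_{k,l}$ and $s_1,s_2>0$. The next statement is \cite[Theorem 1.2]{Chi22}.

\begin{theorem}\label{thm:2}
Let $(k,l)=(1,1)$, so that $s_*^{(2)}=-\frac{3}{\sqrt{10}}$ and $s_*^{(1)}=-\frac1{\sqrt2}$. Both ALC families of Theorem~\ref{thm:1} extend continuously to $s_1=s_*^{(i)}$. The metric at this endpoint is complete and AC, and the base of its asymptotic cone is a homogeneous Einstein metric on $N_{1,1}$.
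\end{theorem}

The two AC metrics are those of Bryant--Salamon \cite{BS89} and Calabi \cite{Cal79}.

The proofs in \cite{Chi22} work inside the Ricci-flat system in eight variables and use four invariant sets. Two of these depend on the signs of resultants, one of which is checked with Maple. The asymptotics rely on the known solutions of the $G_2$ system. The sequel \cite{Chi25} replaces the resultants by estimates done by hand, with one invariant set of ALC solutions for each chirality. It also treats a third bundle $M^{(l)}_{k,l}$ and finds AC metrics for generic $N_{k,l}$; we do not reprove that last result. The parameter interval in its main theorem is not explicit.

Here there are three variables, one invariant set and one estimate, Proposition~\ref{prop:key}. To our knowledge this estimate is new. The framework around it is borrowed. Combining a monotone quantity with an $\omega$-limit set is the plan of \cite{Chi22}, where the two AC metrics are also found as invariant algebraic curves. The passage to scale-invariant ratios, such as our $x$ and $y$, follows Lehmann \cite{Leh22}, who also argues with the extrema of one coordinate. Our monotone quantity $w$ is a constant multiple of one of the coordinates used by Chi and Sol\'e-Farr\'e \cite{CS26}, who likewise write both chiralities as one system.

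Section~\ref{sec:system} reduces the $\spin(7)$ equations to a polynomial system on $\mathbb{R}^3$. Section~\ref{sec:local} constructs the solutions that close up on $\CP^2$, and Section~\ref{sec:global} follows them to infinity. We take the $\spin(7)$ equations from \cite{Rei11}; the other results we quote are textbook facts.

\section{The cohomogeneity one $\spin(7)$ system}\label{sec:system}

Let $\Delta=k^2+kl+l^2$. The orthogonal complement of $\mathfrak{u}(1)_{k,l}$ in $\mathfrak{su}(3)$ is the sum of three planes and a line. The planes have bases
\[
E_{pq}-E_{qp},\quad \sqrt{-1}\,(E_{pq}+E_{qp}),\qquad (p,q)=(1,2),\ (1,3),\ (2,3),
\]
where $E_{pq}$ are the matrix units. Let $g_a,g_b,g_c$ be the quadratic forms on these planes for which the given bases are orthonormal. The line is spanned by $\sqrt{-1}\,\diag(k+2l,-2k-l,k-l)$, and $\theta$ denotes the dual 1-form. We consider the invariant metrics
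\[
g=dt^2+a^2g_a+b^2g_b+c^2g_c+f^2\theta^2,
\]
where $a,b,c,f$ are positive functions of $t$. By \cite{Rei11}, in the normalization of \cite[Section 2]{Chi22}, the holonomy of $g$ is contained in $\spin(7)$ if
\begin{equation}\label{eq:spin7}
\begin{aligned}
\frac{\dot a}{a}&=\frac{b^2+c^2-a^2}{abc}\mp\frac{k+l}{2\Delta}\frac{f}{a^2},
&\qquad
\frac{\dot b}{b}&=\frac{c^2+a^2-b^2}{abc}\pm\frac{l}{2\Delta}\frac{f}{b^2},\\
\frac{\dot c}{c}&=\frac{a^2+b^2-c^2}{abc}\pm\frac{k}{2\Delta}\frac{f}{c^2},
&
\frac{\dot f}{f}&=\pm\frac{f}{2\Delta}\left(\frac{k+l}{a^2}-\frac{l}{b^2}-\frac{k}{c^2}\right).
\end{aligned}
\end{equation}
As in \cite{Chi22}, we then call $g$ a \emph{$\spin(7)$ metric}, and the choice of sign is its \emph{chirality}. The metric is \emph{AC} if $a/t,b/t,c/t,f/t$ have finite positive limits as $t\to\infty$. It is \emph{ALC} if $a/t,b/t,c/t$ and $f$ have such limits.

To treat both values of $i$ together, set $h=\frac{i}{2\Delta}f$ and make the following choices.
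\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
i&\text{sign in \eqref{eq:spin7}}&(a_1,a_2,a_3)&(g_1,g_2,g_3)&\rho\\ \hline
k+l&\text{upper}&(a,b,c)&(g_a,g_b,g_c)&-l/(k+l)\\
k&\text{lower}&(c,b,a)&(g_c,g_b,g_a)&l/k
\end{array}
\]
In both cases $a_1$ and $h$ are the coefficients that vanish on the singular orbit of $M_{k,l}^{(i)}$, and
\begin{equation}\label{eq:rho}
-\tfrac12\leq\rho\leq1.
\end{equation}
Define
\[
x=\frac{a_1^2}{a_3^2},\qquad y=\frac{a_2^2}{a_3^2},\qquad w=\frac{ha_3}{a_1a_2},\qquad d\tau=\frac{a_3}{a_1a_2}\,dt,
\]
and write $'$ for $d/d\tau$. Multiplying \eqref{eq:spin7} by $a_1a_2/a_3$ gives, in both cases,
\begin{equation}\label{eq:log}
\begin{aligned}
a_1'/a_1&=1-x+y-wy,&\qquad a_2'/a_2&=1+x-y-\rho wx,\\
a_3'/a_3&=x+y-1+(1+\rho)wxy,& h'/h&=w\bigl(y+\rho x-(1+\rho)xy\bigr).
\end{aligned}
\end{equation}
Therefore
\begin{equation}\label{eq:sys}
\begin{aligned}
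x'&=4x(1-x)-2wxy\bigl(1+(1+\rho)x\bigr),\\
y'&=4y(1-y)-2wxy\bigl(\rho+(1+\rho)y\bigr),\\
w'&=-wG,
\end{aligned}
\end{equation}
where
\[
G=3-Ax-By,\qquad A=1+2\rho w,\qquad B=1+2w.
\]

The coordinate planes are invariant under \eqref{eq:sys}, so positive solutions stay positive. Each positive solution comes from a solution of \eqref{eq:spin7}, unique up to scaling and translation of $t$. To recover it, integrate the equation for $a_3$ in \eqref{eq:log} and put
\begin{equation}\label{eq:recover}
a_1=\sqrt{x}\,a_3,\qquad a_2=\sqrt{y}\,a_3,\qquad h=w\sqrt{xy}\,a_3,\qquad dt=\sqrt{xy}\,a_3\,d\tau.
\end{equation}

\section{Local Existence}\label{sec:local}

The singular orbit corresponds to the critical point $P_0=(0,1,1)$ of \eqref{eq:sys}. The linearization there is
\[
\begin{bmatrix}2&0&0\\-2(1+2\rho)&-4&0\\1+2\rho&3&2\end{bmatrix}.
\]
Its eigenvalues are $2,2,-4$. The eigenspace for $2$ is the plane $E$ of vectors
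\[
v(\alpha,\beta)=\left(\alpha,\ -\tfrac{1+2\rho}{3}\alpha,\ -\beta\right).
\]

We use two classical facts. The local unstable manifold of a hyperbolic zero of an analytic vector field is analytic \cite[Chapter 13]{CL55}. An analytic vector field whose linear part at a zero is a nonzero multiple of the identity can be linearized analytically; this is a case of Poincar\'e's theorem \cite[Chapter 5]{Arn88}. Applying the second fact on the unstable manifold of $P_0$, we get an analytic map
\[
\Phi(v)=P_0+v+O(|v|^2),
\]
defined for small $v\in E$, with the following property. The solutions tending to $P_0$ as $\tau\to-\infty$ are exactly those given, for very negative $\tau$, by $\Phi(e^{2\tau}v)$ with $v\in E$. Multiplying $v$ by a positive number only translates $\tau$.

For $s=(s_1,s_2)\in\mathbb{S}^1$ with $s_2>0$, let $\gamma_s=\gamma^{(i)}_{(s_1,s_2)}$ be the maximal solution extending
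\begin{equation}\label{eq:gamma}
\Phi\bigl(e^{2\tau}v(\alpha,\beta)\bigr),\qquad \alpha=3is_2,\quad \beta=3s_1+m_is_2.
\end{equation}
It is positive because $\alpha>0$, and we use the same symbol for the metric it defines. Note that $\beta$ has the sign of $s_1-s_*^{(i)}$.

\begin{remark}
These are the metrics called $\gamma^{(i)}_{(s_1,s_2)}$ in \cite[Section 3]{Chi22}. The coordinates there are $Z_j=a_j^2/(abc\,H)$ and $Z_4=fH$, with time $d\eta=H\,dt$. Here $H$ is the mean curvature of the orbit, and we have numbered $Z_1,Z_2,Z_3$ like $a_1,a_2,a_3$. As $\varepsilon=e^{2\eta/3}\to0$, Chi's curve satisfies by definition $Z_2\to\frac13$ and
\[
Z_1=3is_2\varepsilon+o(\varepsilon),\qquad
Z_3=\tfrac13-(s_1+m_is_2)\varepsilon+o(\varepsilon),\qquad
Z_4=\tfrac{6\Delta}{i}(1-6s_1\varepsilon)+o(\varepsilon).
\]
We have $x=Z_1/Z_3$, $y=Z_2/Z_3$, $w=\frac{i}{2\Delta}Z_3Z_4$ and $d\tau=Z_3\,d\eta$. So that curve leaves $P_0$ with $(1-w)/x\to\beta/\alpha$, and this identifies it with \eqref{eq:gamma}.
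\end{remark}

The next lemma is known from \cite{Rei11}. We include the short verification.

\begin{lemma}\label{lem:local}
The metric $\gamma_s$ extends smoothly over the singular orbit of the orbifold $M^{(i)}_{k,l}$. Scaled so that $a_3=1$ on that orbit, it depends continuously on $s$.
\end{lemma}

\begin{proof}
Put $r=e^\tau$. Near $r=0$ the functions $x/r^2,y,w$ are analytic in $r^2$, with values $\alpha,1,1$ at $0$. Since $a_3'/a_3$ vanishes at $P_0$, the function $a_3$ is also analytic in $r^2$, and we may take $a_3(0)=1$. By \eqref{eq:recover}, $t=\sqrt\alpha\,r+\cdots$ is odd and analytic in $r$. As functions of $t$, therefore, $a_1$ and $h$ are odd and analytic with derivative $1$ at $0$, while $a_2$ and $a_3$ are even and analytic with value $1$ at $0$.

The collapsing fiber is $SU(2)/\mathbb{Z}_i$, where $\mathfrak{su}(2)$ is spanned by the plane of $g_1$ and a diagonal matrix. This matrix is $\sqrt{-1}\,\diag(1,-1,0)$ for $i=k+l$ and $\sqrt{-1}\,\diag(0,-1,1)$ for $i=k$. The form $\vartheta=\frac{2\Delta}{i}\theta$ takes the value $1$ on it. Hence $g_0=dt^2+t^2(g_1+\vartheta^2)$ is the Euclidean metric on the fiber $\mathbb{C}^2/\mathbb{Z}_i$. Since $f\theta=h\vartheta$,
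\[
g=\frac{a_1^2}{t^2}\,g_0+\frac{t^2-a_1^2}{t^4}(t\,dt)^2+\frac{h^2-a_1^2}{t^4}(t^2\vartheta)^2
+\frac{a_2^2+a_3^2}{2}(g_2+g_3)+\frac{a_2^2-a_3^2}{2t^2}\,t^2(g_2-g_3).
\]
The five fractions are analytic in $t^2=|z|^2$, where $z\in\mathbb{C}^2$ is the fiber coordinate. The tensors they multiply are smooth, as one sees by splitting the tangent space with the invariant connection. Indeed, $t\,dt$ and $t^2\vartheta$ are vertical and linear in $z$, and $g_2+g_3$ is pulled back from $\CP^2$. The horizontal tensor $t^2(g_2-g_3)$ is quadratic in $z$: it is the Hopf map, because $SU(2)$ acts on the horizontal space by its standard representation. So $g$ is smooth, and at $z=0$ it equals the positive definite form $g_0+g_2+g_3$. The holonomy condition persists, since loops can be moved off a set of codimension four.

Continuity in $s$ follows from \eqref{eq:gamma} near the singular orbit, and from continuous dependence on initial values away from it.
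\end{proof}

\section{Global Existence and Asymptotics}\label{sec:global}

\subsection{Global Metrics on $M_{k,l}^{(k+l)}$ and $M_{k,l}^{(k)}$}

The following proposition says that, in the range $0<w<1$, every critical point of $w$ along a solution is a strict local maximum.

\begin{proposition}\label{prop:key}
At every point where $G=0$,
\begin{equation}\label{eq:key}
\tfrac38\,G'=A(1-\rho w)\,x^2+B(1-w)\,y^2-(1-w)(1-\rho w)\,xy.
\end{equation}
If also $0\leq w<1$, then $G'>0$.
\end{proposition}

\begin{proof}
At such a point $w'=0$ and $Ax+By=3$. Since $A+\rho B=1+\rho+4\rho w$, we get
\begin{align*}
G'&=-Ax'-By'\\
&=4(Ax^2+By^2)-4(Ax+By)+2wxy\bigl(A+\rho B+(1+\rho)(Ax+By)\bigr)\\
&=4(Ax^2+By^2)-\tfrac43(Ax+By)^2+8w(1+\rho+\rho w)\,xy.
\end{align*}
This is \eqref{eq:key}, because
\[
3-A=2(1-\rho w),\qquad 3-B=2(1-w),\qquad AB-3w(1+\rho+\rho w)=(1-w)(1-\rho w).
\]
If $0\leq w<1$, then \eqref{eq:rho} gives $A\geq1-w>0$ and $B\geq1-\rho w>0$. Moreover $(x,y)\neq(0,0)$, since $G=0$. Hence
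\[
\tfrac38\,G'\geq(1-w)(1-\rho w)(x^2-xy+y^2)>0.\qedhere
\]
\end{proof}

Define
\[
\mathcal{S}=\{x>0,\ y>0,\ 0<w<1,\ G>0\}.
\]

\begin{lemma}\label{lem:inv}
A solution that lies in $\mathcal S$ at time $\tau_0$ exists for all $\tau\geq\tau_0$ and stays in a bounded subset of $\mathcal{S}$. If $s_1>s_*^{(i)}$, then $\gamma_s$ lies in $\mathcal{S}$.
\end{lemma}

\begin{proof}
As long as $G>0$, the function $w$ decreases. At a first zero of $G$ after $\tau_0$ we would thus have $w<1$ and $G'\leq0$, contrary to Proposition~\ref{prop:key}. So the solution stays in $\mathcal S$. It satisfies
\[
\bigl(1-w(\tau_0)\bigr)(x+y)\leq Ax+By<3,
\]
so it is bounded and exists for all $\tau\geq\tau_0$.

Along $\gamma_s$, as $\tau\to-\infty$, we have $w=1-\beta e^{2\tau}+O(e^{4\tau})$ and $G=-w'/w=2\beta e^{2\tau}+O(e^{4\tau})$. Hence $\gamma_s$ starts in $\mathcal S$ when $\beta>0$.
\end{proof}

\subsection{The Endpoint Metrics on $M_{1,1}^{(2)}$ and $M_{1,1}^{(1)}$}

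For $(k,l)=(1,1)$ the parameter $\rho$ takes the two extreme values in \eqref{eq:rho}: it is $-\frac12$ for $i=2$ and $1$ for $i=1$.

\begin{lemma}\label{lem:line}
Let $(k,l)=(1,1)$ and $s_1=s_*^{(i)}$. Then $\gamma_s$ is defined on $\mathbb{R}$. As $\tau\to\infty$ it tends to the critical point $(\frac25,1,1)$ if $i=2$, and to $(\frac12,\frac12,1)$ if $i=1$.
\end{lemma}

\begin{proof}
The set $\{w=1,\ G=0\}$ is a straight line through $P_0$. On it $w'=0$, and \eqref{eq:key} reads
\begin{equation}\label{eq:line}
\tfrac38\,G'=(1+2\rho)(1-\rho)\,x^2.
\end{equation}
This vanishes for our two values of $\rho$, so the line is invariant. On the line, \eqref{eq:sys} becomes
\[
\begin{aligned}
y&=1,&\qquad x'&=x(2-5x)&\qquad&\text{if } i=2,\\
y&=1-x,& x'&=2x(1-x)(1-2x)&&\text{if } i=1.
\end{aligned}
\]
So there is a solution, defined on $\mathbb{R}$, that runs from $P_0$ to the stated point. It has $w\equiv1$ and $x>0$. Up to translation of $\tau$, it is therefore the curve \eqref{eq:gamma} with $\beta=0$.
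\end{proof}

\subsection{Asymptotics}

\begin{lemma}\label{lem:alc}
Along every solution in $\mathcal{S}$, as $\tau\to\infty$,
\[
t\to\infty,\qquad a_j/t\to1\quad(j=1,2,3),\qquad f\to f_\infty\in(0,\infty).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:inv}, $w$ decreases to a limit $w_\infty<1$, and the $\omega$-limit set is a nonempty invariant subset of $\{w=w_\infty\}$. If $w_\infty>0$, a solution inside this set has $G=-w'/w\equiv0$, which Proposition~\ref{prop:key} forbids. Hence $w\to0$.

Since $x$ and $y$ are bounded, \eqref{eq:sys} shows that $u=1/x$ and $u=1/y$ both satisfy
\[
u'=4-\bigl(4+o(1)\bigr)u.
\]
Thus $x,y\to1$. Then $G\to1$, so $w$ decays exponentially. By \eqref{eq:log}, $h'/h=O(w)$ is integrable, so $h$ and $f$ have finite positive limits. Next, $dt/d\tau=h/w\to\infty$, so $t\to\infty$. Finally \eqref{eq:log} gives
\[
\dot a_j=\frac{a_ja_3}{a_1a_2}\cdot\frac{a_j'}{a_j}\to1,
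\]
and hence $a_j/t\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Let $s_1>s_*^{(i)}$. By Lemmas~\ref{lem:local}, \ref{lem:inv} and \ref{lem:alc}, the metric $\gamma_s$ closes smoothly at $t=0$ and is defined for all $t\geq0$. It is therefore complete, and it varies continuously with $s$. By Lemma~\ref{lem:alc} it is asymptotic to
\[
dt^2+t^2(g_a+g_b+g_c)+f_\infty^2\theta^2.
\]
Here $g_a+g_b+g_c$ is the nearly K\"ahler metric on $SU(3)/T^2$, and $\theta$ is a multiple of a connection form on the circle bundle $N_{k,l}\to SU(3)/T^2$. The two values of $i$ use opposite signs in \eqref{eq:spin7}, so the chiralities are opposite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $s_1=s_*^{(i)}$. By Lemma~\ref{lem:line} and \eqref{eq:log}, $a_3'/a_3$ tends to $\frac35$ if $i=2$ and to $\frac12$ if $i=1$. So $a_3\to\infty$, and $t\to\infty$ by \eqref{eq:recover}. With Lemma~\ref{lem:local}, this shows that $\gamma_s$ is complete and that the family extends continuously to it. From $\dot a_3=(a_3'/a_3)/\sqrt{xy}$ and \eqref{eq:recover} we find
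\[
\lim_{t\to\infty}\frac{1}{t^2}\bigl(a_1^2,a_2^2,a_3^2,h^2\bigr)=
\begin{cases}
\left(\frac9{25},\frac9{10},\frac9{10},\frac9{25}\right),& i=2,\\[3pt]
\left(\frac12,\frac12,1,\frac14\right),& i=1.
\end{cases}
\]
Hence the metric is AC. Its asymptotic cone is the metric that \eqref{eq:recover} assigns to the constant solution at the limiting critical point. This cone is a $\spin(7)$ metric, so it is Ricci-flat, and its homogeneous base is Einstein.
\end{proof}

\begin{remark}
Formula \eqref{eq:line} shows why $N_{1,1}$ is special. For every other $(k,l)$ its right side is positive when $x>0$, so $w\not\equiv1$ on the curve with $s_1=s_*^{(i)}$. By continuity in $s$, that curve still has $w\leq1$ and $G\geq0$. It therefore reaches a point with $w<1$ and $w'<0$, that is, a point of $\mathcal S$. So for $(k,l)\neq(1,1)$ the metric with $s_1=s_*^{(i)}$ is again complete and ALC.
\end{remark}

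\end{document}
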